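\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\title{Characterization of the summands of free infinite linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_1=\sum_j a_jT_j$ and $L_2=\sum_j b_jT_j$ be convergent series in free random variables. We give a criterion for the freeness of $L_1$ and $L_2$ which requires no moments and no assumption on the real coefficients. It extends the free Darmois--Skitovich theorem of Chistyakov and G\"otze, which concerns finite sums with distinct ratios $b_j/a_j$. We also determine which distributions a summand can have. For finite sums with distinct ratios only finitely many free cumulants can be nonzero. For series with distinct ratios, a distribution occurs if and only if it has compact support and its Voiculescu transform continues analytically to the upper half-plane. It occurs at an isolated ratio if and only if its free cumulants satisfy $\sum_s\sup_{n\ge s}|\kappa_n|^{2/n}<\infty$.
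\end{abstract}

\maketitle

\section{Introduction}

In Voiculescu's free probability theory, freeness takes the place of independence and the semicircular law takes the place of the normal law; see \cite{Vo,NS}. The limit theorems of the two theories are closely parallel. Their characterization theorems are not: Bercovici and Voiculescu \cite{BV95} found that the theorems of Cram\'er and Marcinkiewicz fail for free convolution.

The basic classical characterization by linear statistics is due to Darmois \cite{Da} and Skitovich \cite{Sk}. If two finite linear forms $\sum a_jX_j$ and $\sum b_jX_j$ in independent variables are independent, then every variable that enters both forms is normal. Linnik raised the problem of extending this to series. Extensions were obtained by Mamai, by Ramachandran \cite{Ra} and by Ibragimov \cite{Ib}, whose theorem assumes that one of the sequences $a_j/b_j$, $b_j/a_j$ is bounded. Feldman \cite{Fe} describes this history and treats series on groups.

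The free version of the problem was solved for finite forms by Chistyakov and G\"otze \cite{CG}. Here we treat series with arbitrary coefficients. In contrast with the classical results just mentioned, passing to series enlarges the class of solutions. For instance, a free Poisson summand becomes possible, while a Bernoulli summand remains impossible when the ratios are distinct. The class of solutions depends on the way in which the ratios $b_j/a_j$ accumulate.

\section{Results}

By a random variable we mean a selfadjoint operator $T$ affiliated with a von Neumann algebra carrying a faithful normal tracial state $\tau$. We write $\mu_T$ for its distribution and $d(T)\in[0,\infty]$ for the diameter of the support of $\mu_T$. Let $\phi_T$ be the Voiculescu transform (see Section 3), and put
\[
C_T(w):=w\,\phi_T(1/w),\qquad C_T(0):=0 .
\]
This function is defined for all purely imaginary $w$ near $0$. For bounded $T$ it is the series $\sum_{s\ge1}\kappa_s(T)w^s$, where $\kappa_s$ are the free cumulants. We use the same notation with a measure in place of $T$.

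Let $T_1,T_2,\dots$ be a finite or infinite sequence of free random variables, and let $a_j,b_j$ be real numbers such that the series
\begin{equation}\label{forms}
L_1=\sum_j a_jT_j,\qquad L_2=\sum_j b_jT_j
\end{equation}
converge in measure. Put
\[
C_j:=C_{T_j},\qquad J:=\{j:a_jb_j\ne0\},\qquad \lambda_j:=b_j/a_j\quad(j\in J).
\]

Nica \cite{Ni} characterized semicircular variables by the preservation of freeness under rotations. Lehner \cite{Le03} showed that two forms in three free variables may be free without the variables being semicircular. Chistyakov and G\"otze \cite[Theorem 2.1]{CG} considered finite forms in which $J$ has $m$ elements with distinct ratios. They proved that $L_1,L_2$ are free exactly when the $T_j$, $j\in J$, are bounded, have no cumulants of order greater than $m$, and satisfy the relations \eqref{cum} below. For a linear and a quadratic form see \cite{CGL}. Our first result removes both the finiteness and the distinctness.

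\begin{theorem}\label{T1}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $L_1$ and $L_2$ are free.
\item[(ii)] $\mu_{\alpha L_1+\beta L_2}=\mu_{\alpha L_1}\boxplus\mu_{\beta L_2}$ for all $\alpha,\beta\in\R$.
\item[(iii)] The variables $T_j$, $j\in J$, are bounded, with
\begin{equation}\label{bd}
\sup_{j\in J}\ \min\{|a_j|,|b_j|\}\,d(T_j)<\infty,
\end{equation}
and for all purely imaginary $u,v$ near $0$,
\begin{equation}\label{fe}
\sum_{j\in J}\big(C_j(a_ju+b_jv)-C_j(a_ju)-C_j(b_jv)\big)=0 .
\end{equation}
\end{enumerate}
If the numbers $\lambda_j$ and $1/\lambda_j$ are bounded, then \eqref{fe} may be replaced in {\rm(iii)} by the relations
\begin{equation}\label{cum}
\sum_{j\in J}a_j^lb_j^t\,\kappa_{l+t}(T_j)=0,\qquad l,t\ge1,
\end{equation}
and these series converge absolutely.
\end{theorem}

To describe the individual summands we introduce four classes of probability measures:
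\begin{itemize}
\item $\mathcal K$ consists of all measures with compact support;
\item $\mathcal H$ consists of those $\mu\in\mathcal K$ for which $\phi_\mu$ continues analytically to the whole upper half-plane $\C^+$;
\item $\mathcal E$ consists of those $\mu\in\mathcal K$ for which $\sum_{s\ge2}\sup_{n\ge s}|\kappa_n(\mu)|^{2/n}<\infty$;
\item $\mathcal P_m$ consists of those $\mu\in\mathcal K$ for which $\kappa_s(\mu)=0$ for all $s>m$.
\end{itemize}
Thus $\mathcal P_m\subset\mathcal E\subset\mathcal H\subset\mathcal K$, and each class is invariant under affine maps.

Fix the coefficients $a_j,b_j$ and an index $k\in J$. Let $\mathcal S_k$ be the set of distributions of $T_k$, taken over all free sequences $(T_j)$ for which the series \eqref{forms} converge and their sums are free. Let $\Lambda:=\{\lambda_j:j\in J\}$, and let $\Lambda'\subset\R$ be the set of limit points of the set $\Lambda$. We call $\lambda_k$ \emph{simple} if $\lambda_j\ne\lambda_k$ for all $j\ne k$.

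\begin{theorem}\label{T2}
For arbitrary coefficients the following inclusions hold.
\begin{enumerate}
\item[(a)] $\mathcal S_k\subset\mathcal K$.
\item[(b)] If $\lambda_k$ is simple, then $\mathcal S_k\subset\mathcal H$.
\item[(c)] If $\lambda_k$ is simple and $\lambda_k\notin\Lambda'$, then $\mathcal S_k\subset\mathcal E$.
\item[(d)] If $\lambda_k$ is simple and $\Lambda$ has $m$ points, then $\mathcal S_k\subset\mathcal P_m$.
\end{enumerate}
\end{theorem}

The theorem of Chistyakov and G\"otze is contained in Theorem \ref{T1} and part (d). The next result shows that all four inclusions are sharp, even for prescribed coefficients.

\begin{theorem}\label{T3}
Assume that the ratios $\lambda_j$, $j\in J\setminus\{k\}$, take both signs.
\begin{enumerate}
\item[(a)] If $\lambda_k$ is not simple, then $\mathcal S_k=\mathcal K$.
\item[(b)] If $\lambda_k$ is simple and $\lambda_k\in\Lambda'$, then $\mathcal S_k=\mathcal H$.
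\item[(c)] If $\lambda_k$ is simple and $\lambda_k\notin\Lambda'$, then $\mathcal S_k=\mathcal E$ if and only if $\Lambda'$ has positive logarithmic capacity.
\item[(d)] If $\lambda_k$ is simple and $\Lambda$ has $m$ points, then $\mathcal S_k=\mathcal P_m$.
\end{enumerate}
\end{theorem}

\begin{corollary}
A probability measure is the distribution of a summand in some pair of free linear forms with nonzero coefficients and pairwise distinct ratios if and only if it belongs to $\mathcal H$.
\end{corollary}

Every $\boxplus$-infinitely divisible law with compact support belongs to $\mathcal H$; see \cite{BV93}. The free Poisson law has $\kappa_s=1$ for all $s$ and so lies in $\mathcal H\setminus\mathcal E$. The law $\frac12(\delta_{-1}+\delta_1)$ lies in $\mathcal K\setminus\mathcal H$, because its Voiculescu transform $\frac12(\sqrt{z^2+4}-z)$ branches at $2i$.

Some assumption on the signs is needed in Theorem \ref{T3}.

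\begin{proposition}\label{sign}
If all $\lambda_j$ have the same sign and $L_1,L_2$ are free, then every $T_j$, $j\in J$, is a constant.
\end{proposition}

These results determine $\mathcal S_k$ except in two cases, both concerning a simple isolated ratio. If $\Lambda$ is infinite and $\Lambda'$ has capacity zero, we show only that $\mathcal S_k$ is a proper subclass of $\mathcal E$. If $\lambda_k$ is the only ratio of its sign, we give only the inclusions of Theorem \ref{T2}.

\section{Auxiliary results on Voiculescu transforms}

For a probability measure $\mu$ put $G_\mu(z)=\int(z-x)^{-1}\mu(dx)$ and $F_\mu=1/G_\mu$. We use the following facts from \cite{BV93}. The function $F_\mu$ has a right inverse $z+\phi_\mu(z)$ on a cone $\{x+iy:|x|<y,\ y>y_\mu\}$. There $\Im\phi_\mu\le0$ and $\phi_\mu(z)=o(z)$. The function $\phi_\mu$ determines $\mu$, and $\phi_{\mu\boxplus\nu}=\phi_\mu+\phi_\nu$. One cone serves for all members of a tight family, and if $\mu_n\to\mu$ weakly, then $\phi_{\mu_n}\to\phi_\mu$ on such a cone. We set $\phi_\mu(\bar z)=\overline{\phi_\mu(z)}$, so that $C_{aT}(w)=C_T(aw)$ for real $a$.

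For $w\notin\R$ write $\theta(w):=|w|/|\Im w|$.

\begin{lemma}\label{est}
Let $F_\mu(i(1-\rho))=i$, where $0\le\rho\le10^{-4}$.
\begin{enumerate}
\item[(a)] $C_\mu$ continues analytically to
\[
\Delta_\rho:=\{w\notin\R:\ 36\rho(1+|w|^2)\theta(w)^2<1\},
\]
and on this set
\begin{equation}\label{est1}
|C_\mu(w)|\le9\rho(1+|w|^2)\theta(w),\qquad
\int\frac{\mu(dx)}{1+C_\mu(w)-wx}=1 .
\end{equation}
\item[(b)] If the support of $\mu$ has diameter at most $d$, where $d\ge1$, then $|\kappa_s(\mu)|\le4\rho(16d)^s$ for $s\ge1$. Hence $|C_\mu(w)|\le4\rho$ for $|w|\le1/(32d)$.
\item[(c)] If $\rho=0$, then $\mu=\delta_0$. If $\rho>0$, the even function $\Re C_\mu(ix)$ is strictly decreasing for $0\le x\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g(z)=F_\mu(z)-z$ and $y_0=1-\rho$. Since $g(iy_0)=i\rho$, the Nevanlinna representation of $g$ is
\[
g(z)=\int\frac{y_0^2+xz}{x-z}\,\sigma(dx),\qquad \sigma(\R)=\rho/y_0\le2\rho .
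\]
In particular $\rho=0$ gives $\mu=\delta_0$. Put
\[
r(z):=\frac{\Im g(z)}{\Im z}=\int\frac{y_0^2+x^2}{|x-z|^2}\,\sigma(dx).
\]
The elementary inequality $(1+x^2)(\Im z)^2\le(1+|z|^2)|x-z|^2$ gives
\[
|g(z)|\le2\rho\,\frac{1+|z|^2}{\Im z},\qquad
|g'(z)|\le r(z)\le2\rho\,\frac{1+|z|^2}{(\Im z)^2}.
\]

(a) Let $\zeta=1/w\in\C^+$ with $w\in\Delta_\rho$. This means that $36\rho(1+|\zeta|^2)<(\Im\zeta)^2$. On the disc $|z-\zeta|\le\frac12\Im\zeta$ we then have
\[
|g(z)|\le9\rho\,\frac{1+|\zeta|^2}{\Im\zeta}<\frac14\Im\zeta,\qquad r(z)<\frac12 .
\]
So $z\mapsto\zeta-g(z)$ is a contraction of this disc. Its fixed point $z(\zeta)$ satisfies $F_\mu(z(\zeta))=\zeta$ and is analytic in $\zeta$ by the implicit function theorem. For $\zeta=iy$ with $y$ large it equals $\zeta+\phi_\mu(\zeta)$. Thus $-g(z(\zeta))$ continues $\phi_\mu$, and \eqref{est1} follows. The other half of $\Delta_\rho$ is obtained by conjugation.

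(b) Since $\Re G_\mu(iy_0)=0$, the convex hull of the support of $\mu$ contains $0$. Therefore $\mu$ and $\sigma$ are supported in $[-d,d]$. Expanding $g$ at infinity we find
\[
|\kappa_1|=\Big|\int x\,\sigma(dx)\Big|\le2\rho d,\qquad
\kappa_2=\int(y_0^2+x^2)\,\sigma(dx)\le4\rho d^2 .
\]
For $s\ge2$, M\"obius inversion \cite{NS} writes $\kappa_s$ as a sum of at most $4^s$ products of central moments, with coefficients of modulus at most $4^s$. Each product has modulus at most $\kappa_2d^{s-2}$. This proves (b).

(c) Let $y\ge1/2$ and $z=z(iy)$. Then $\Re C_\mu(1/(iy))=\Im z/y-1$ and $y=(1+r(z))\Im z$. The number $(x-z)^2$ is never positive, so $g'(z)\ne r(z)$ when $\rho>0$. As $|g'(z)|\le r(z)<1$, we get
\[
\frac d{dy}\Im z(iy)=\Re\frac1{1+g'(z)}>\frac1{1+r(z)}=\frac{\Im z}y .
\]
Hence $\Im z(iy)/y$ increases strictly with $y$, which is (c).
\end{proof}

\begin{lemma}\label{norm}
In proving Theorems \ref{T1}, \ref{T2} and Proposition \ref{sign} one may assume that $\max\{|a_j|,|b_j|\}=1$ for all $j$, that each $\mu_{T_j}$ satisfies the hypothesis of Lemma \ref{est} with a number $\rho_j$, where $\sum_j\rho_j\le10^{-4}$, and that
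\begin{equation}\label{add}
C_{\alpha L_1+\beta L_2}(i)=\sum_jC_j\big(i(\alpha a_j+\beta b_j)\big),\qquad \alpha,\beta\in[-1,1].
\end{equation}
\end{lemma}

\begin{proof}
Discard the terms with $a_j=b_j=0$, and absorb $\max\{|a_j|,|b_j|\}$ into $T_j$. The terms, partial sums and sums of the series $\sum(\alpha a_j+\beta b_j)T_j$, $\alpha,\beta\in[-1,1]$, have a tight family of distributions. After all $T_j$ are multiplied by one small constant, their common cone contains $i$. Additivity and continuity of $\phi$ now give \eqref{add}.

Write $\phi_{T_j}(i)=c_j-i\rho_j$. Since $T_j$ equals $\pm a_jT_j$ or $\pm b_jT_j$, we have
\[
\sum_j\rho_j\le|\Im\phi_{L_1}(i)|+|\Im\phi_{L_2}(i)|.
\]
This is at most $10^{-4}$ if the constant is small enough. Lemma \ref{est} applies to $T_j-c_j$ and gives $|C_j(ix)-ic_jx|\le45\rho_j$ for $|x|\le2$. By \eqref{add}, the series $\sum a_jc_j$ and $\sum b_jc_j$ converge. We may therefore replace $T_j$ by $T_j-c_j$, which shifts $L_1,L_2$ by constants and preserves \eqref{add}. None of these changes affects the assertions to be proved.
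\end{proof}

Under this normalization,
\begin{equation}\label{small}
|C_j(ix)|\le45\rho_j,\qquad |x|\le2 .
\end{equation}
In particular the series \eqref{fe} always converges near $0$. With $A(u):=\sum_jC_j(a_ju)$ and $B(v):=\sum_jC_j(b_jv)$, equation \eqref{fe} reads
\begin{equation}\label{fe2}
\sum_jC_j(a_ju+b_jv)=A(u)+B(v).
\end{equation}

We need two more known results. Biane's subordination theorem \cite[Theorem 3.1]{Bi} states that for free random variables $X,Y$ and $z\in\C^+$ there is $\omega\in\C^+$ such that the conditional expectation of $(z-X-Y)^{-1}$ onto $W^*(X)$ equals $(\omega-X)^{-1}$. Voiculescu's inequality \cite{Vo} states that free, centered, bounded $X,Y$ satisfy
\[
\|X+Y\|\le\max\{\|X\|,\|Y\|\}+2\big(\tau(X^2)+\tau(Y^2)\big)^{1/2}.
\]

\begin{lemma}\label{bound}
If $L_1$ and $L_2$ are free, then \eqref{bd} holds.
\end{lemma}

\begin{proof}
Put $f(x)=y^2/(y^2+x^2)=-y\Im(iy-x)^{-1}$, with $y$ so large that $p_k:=1-f(L_k)$ has trace at most $1/50$ for $k=1,2$. The operators $p_1,p_2$ are free and lie between $0$ and $1$. By Voiculescu's inequality,
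\[
\|p_1+p_2\|\le\tfrac2{50}+1+2\sqrt{\tfrac2{50}}<\tfrac32 .
\]
Thus $f(L_1)+f(L_2)\ge\frac12$.

Fix $j\in J$. The variables $L_1-a_jT_j$ and $L_2-b_jT_j$ are affiliated with $W^*(T_l:l\ne j)$, so each is free from $T_j$. By Biane's theorem, the conditional expectation of $f(L_k)$ onto $W^*(T_j)$ is $h_k(T_j)$, where
\[
h_1(x)=-y\Im\frac1{\omega_1-a_jx},\qquad h_2(x)=-y\Im\frac1{\omega_2-b_jx}.
\]
Almost everywhere with respect to $\mu_{T_j}$ we have $h_k\le1$ and $h_1+h_2\ge\frac12$. Consider the intervals
\[
I_1=\{x:|\omega_1-a_jx|\le4y\},\qquad I_2=\{x:|\omega_2-b_jx|\le4y\}.
\]
Outside $I_k$ we have $h_k<\frac14$, so $\mu_{T_j}$ is supported in $I_1\cup I_2$. Moreover $\int(1-h_k)\,d\mu_{T_j}\le\frac1{50}$ gives $\mu_{T_j}(I_k)>\frac12$. The two intervals therefore intersect, and
\[
d(T_j)\le8y\big(|a_j|^{-1}+|b_j|^{-1}\big).\qedhere
\]
\end{proof}

\section{Auxiliary results on equations with matrix arguments}

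Since $L_1$ and $L_2$ need not have moments, we cannot test their freeness by mixed cumulants. We shall instead insert matrices into \eqref{fe2}. For smooth functions the next lemma is a property of the Weyl functional calculus \cite{An}. The idea of approximating functions of linear forms by polynomials in the same forms is familiar from tomography \cite{LS}.

\begin{lemma}\label{ridge}
Let $e_j=(a_j,b_j)$ be nonzero vectors in $\R^2$. Let $f_j$ be continuous on $[-|e_j|,|e_j|]$, with $\sum_j\sup|f_j|<\infty$. If $\sum_jf_j(a_ju+b_jv)=0$ on the real disc $u^2+v^2\le1$, then
\[
\sum_jf_j(a_jU+b_jV)=0
\]
for all Hermitian matrices $U,V$ with $\|U\|^2+\|V\|^2\le1$.
\end{lemma}

\begin{proof}
We may take $|e_j|=1$ and regard $e_j$ as a point on the equator of the sphere $S^2\subset\R^3$. Define
\[
S_nf(\xi)=c_n\int_{S^2}(1+\langle\xi,\eta\rangle)^nf(\eta)\,d\eta,
\]
with $c_n$ chosen so that $S_n1=1$. These operators are contractions of $C(S^2)$ and commute with rotations. Their values are polynomials of degree at most $n$, and $S_nf\to f$ uniformly.

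The image of $f_j(\langle e_j,\xi\rangle)$ is invariant under rotations about $e_j$. It therefore equals $p_{j,n}(\langle e_j,\xi\rangle)$, where $p_{j,n}(x)=\sum_{s\le n}c_{j,n,s}x^s$. On $[-1,1]$ we have $|p_{j,n}|\le\sup|f_j|$, and $p_{j,n}\to f_j$ uniformly. In particular $\sum_j|c_{j,n,s}|<\infty$.

Applying $S_n$ to the hypothesis gives $\sum_jp_{j,n}(a_ju+b_jv)=0$ on the disc. Hence $\sum_jc_{j,n,s}a_j^lb_j^{s-l}=0$ for $0\le l\le s\le n$. These sums are the coefficients of the words in $U,V$ in the expansion of $\sum_jp_{j,n}(a_jU+b_jV)$. So this matrix vanishes, and we let $n\to\infty$ by dominated convergence.
\end{proof}

Write $E_n=\mathrm{id}\otimes\tau$ for the entrywise trace of an $n\times n$ operator matrix. The next lemma is a version, for unbounded variables, of the resolvent identity used by Haagerup \cite{Ha} and Lehner \cite{Le01} to derive the additivity of the $R$-transform.

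\begin{lemma}\label{res}
Let $X_j$ be free random variables. Let $f_j:[-2,2]\to\C$ satisfy $\sum_j\sup|f_j|\le\frac12$ and
\[
\tau\big((1+f_j(x)-ixX_j)^{-1}\big)=1,\qquad |x|\le2 .
\]
Let $W_j$ be Hermitian $n\times n$ matrices of norm at most $2$ such that $Z=\sum_jW_j\otimes X_j$ converges in measure. Then
\[
E_n\Big(1+\sum_jf_j(W_j)-iZ\Big)^{-1}=1 .
\]
\end{lemma}

\begin{proof}
Suppose $H$ is the sum of a bounded operator with real part at least $\frac12$ and of a skew-adjoint affiliated operator. Then $\|H^{-1}\|\le2$. By the resolvent identity, $E_nH^{-1}$ is continuous on such operators for convergence in measure. It therefore suffices to treat finite sums.

Put $\eta_j=\sup|f_j|$ and $R_j=(1+f_j(W_j)-iW_j\otimes X_j)^{-1}$. Diagonalizing $W_j$, we see that $R_j$ is normal and that $Y_j:=R_j-1$ has centered entries in $W^*(X_j)$. The spectrum of $R_j$ lies in the disc $\{\zeta:\Re\zeta\ge(1-\eta_j)|\zeta|^2\}$, which contains $1$. For $0\le t<1$ the spectrum of $1+tY_j$ lies in the same disc and avoids $0$. Hence $\Re(1+tY_j)^{-1}\ge1-\eta_j$, and
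\[
H(t):=1+\sum_j\big((1+tY_j)^{-1}-1\big)
\]
has real part at least $\frac12$. So $E_nH(t)^{-1}$ is real analytic on $[0,1)$.

For small $t$ put
\[
S=1+\sum_{k\ge1}t^k\sum_{j_1\ne j_2\ne\dots\ne j_k}Y_{j_1}\cdots Y_{j_k},
\]
and let $S_j$ be the part with $j_1=j$. Then $S_j=tY_j(S-S_j)$, that is, $S_j=(1-(1+tY_j)^{-1})S$. Summing over $j$ gives $H(t)S=1$. By freeness $E_nS=1$. Thus $E_nH(t)^{-1}=1$ for small $t$, and therefore on $[0,1)$. As $t\to1$, $H(t)$ tends in measure to $1+\sum_jf_j(W_j)-iZ$, and the lemma follows.
\end{proof}

\section{Proof of the freeness criterion}

We use the normalization of Lemma \ref{norm}.

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{add}, statement (ii) implies \eqref{fe2} for all $u,v\in i[-1,1]$. Conversely, \eqref{fe2} near $0$ implies that the two measures in (ii) have the same Voiculescu transform.

\emph{Necessity.} Statement (i) implies (ii), and hence \eqref{fe}. Together with Lemma \ref{bound} this gives (iii).

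\emph{Sufficiency.} Since (iii) implies (ii), it remains to deduce (i) from (ii). Let $L_1',L_2'$ be free variables distributed as $L_1,L_2$. Fix indices $k_1,\dots,k_n\in\{1,2\}$ and signs $\epsilon_1,\dots,\epsilon_n$, and write
\[
Z:=\operatorname{diag}(\epsilon_1L_{k_1},\dots,\epsilon_nL_{k_n})=D_1\otimes L_1+D_2\otimes L_2
\]
with diagonal matrices $D_1,D_2$. Define $Z'$ in the same way from $L_1',L_2'$. (Both signs are needed, since resolvents in one half-plane do not determine an unbounded joint distribution; compare \cite{Wi}.) The functions
\[
\mathcal G(g)=E_n(g-iZ)^{-1},\qquad \widetilde{\mathcal G}(g)=E_n(g-iZ')^{-1}
\]
are holomorphic on the convex set $\{g\in M_n(\C):\Re g>0\}$. We claim that they coincide.

Let $h$ be positive definite with $\|h\|<\frac12$. Put $U=h^{1/2}D_1h^{1/2}$ and $V=h^{1/2}D_2h^{1/2}$. Lemma \ref{ridge}, applied to \eqref{fe2} with $A$ and $B$ moved to the left side, gives
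\[
\sum_jC_j\big(i(a_jU+b_jV)\big)=A(iU)+B(iV)=:K(h).
\]
By \eqref{est1} and \eqref{small}, Lemma \ref{res} applies to the $T_j$ with $f_j(x)=C_j(ix)$. Its case $n=1$ shows that it also applies to $L_1',L_2'$ with the functions $A(ix),B(ix)$. These two applications yield
\begin{equation}\label{inv}
\mathcal G(g(h))=h=\widetilde{\mathcal G}(g(h)),\qquad
g(h):=h^{-1/2}(1+K(h))h^{-1/2}.
\end{equation}
By \eqref{est1}, $A$ and $B$ are holomorphic near $i[-1,1]\setminus\{0\}$. The ranks of $U$ and $V$ do not depend on $h$, so $g(h)$ is a smooth function of $h$. Differentiating \eqref{inv} at a point $h_0$, we see that the range of the complex linear map $D\mathcal G(g(h_0))$ contains all Hermitian matrices. Hence $\mathcal G$ has a local holomorphic inverse there. By \eqref{inv}, $\widetilde{\mathcal G}\circ\mathcal G^{-1}$ fixes the Hermitian matrices near $h_0$, so it is the identity. The claim follows by analytic continuation.

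Now take $g=\operatorname{diag}(z_1,\dots,z_n)-\varepsilon N$. Here $\Re z_l>0$, the matrix $N$ has ones just above the diagonal and zeros elsewhere, and $\varepsilon>0$ is small. The $(1,n)$ entry of $\mathcal G(g)$ is
\[
\varepsilon^{n-1}\tau\big((z_1-i\epsilon_1L_{k_1})^{-1}\cdots(z_n-i\epsilon_nL_{k_n})^{-1}\big).
\]
The functions $(z\pm ix)^{-1}$, $\Re z>0$, span a dense subspace of $C_0(\R)$. So $\tau(u_1(L_{k_1})\cdots u_n(L_{k_n}))$ is the same for $(L_1,L_2)$ as for $(L_1',L_2')$ whenever $u_l\in C_0(\R)$. By bounded convergence this extends to bounded continuous $u_l$. Thus $L_1$ and $L_2$ are free.

Finally, let $\lambda_j$ and $1/\lambda_j$ be bounded and let \eqref{bd} hold. Then $\sup_{j\in J}d(T_j)<\infty$. By Lemma \ref{est}(b), the left side of \eqref{fe} equals, near $0$, the absolutely convergent series
\[
\sum_{l,t\ge1}\binom{l+t}{l}u^lv^t\sum_{j\in J}a_j^lb_j^t\kappa_{l+t}(T_j).
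\]
So \eqref{fe} is equivalent to \eqref{cum}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sign}]
We may assume that all $\lambda_j>0$. Subtract \eqref{fe2} at $(i,-i)$ from \eqref{fe2} at $(i,i)$ and take real parts. Since $\Re B(i)=\Re B(-i)$,
\[
\sum_{j\in J}\big(\Re C_j(i(a_j+b_j))-\Re C_j(i(a_j-b_j))\big)=0 .
\]
Here $|a_j+b_j|>|a_j-b_j|$. By Lemma \ref{est}(c), the $j$th term is negative if $\rho_j>0$ and zero if $\rho_j=0$. Hence all $T_j$, $j\in J$, are constants.
\end{proof}

\section{Necessary conditions on the summands}

In this section $L_1,L_2$ are free and normalized as in Lemma \ref{norm}. We take $k=1$ and write $e_j=(a_j,b_j)$. For $j\in J$, Lemma \ref{est} defines $C_j$ on the union of $\Delta_{\rho_j}$ and a disc about $0$. This union is star-shaped, so the two definitions agree.

We remove finitely many terms of \eqref{fe2} by differentiation, which corresponds to the classical method of finite differences \cite{KLR}. The remaining terms have small $\rho_j$ and hence large domains of analyticity.

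\begin{lemma}\label{hol}
Let $\alpha,\beta\in[-1,1]\setminus\{0\}$ and $w_0\in\C^+$. There are a constant $K$ and a neighbourhood of $(\alpha w_0,\beta w_0)$ in $\C^2$ on which, for all but finitely many $j$, the function $C_j(a_ju+b_jv)$ is holomorphic and bounded by $K\rho_j$. If $w_0=i$, this holds for all $j$.
\end{lemma}

\begin{proof}
Put $c=\frac12\min\{|\alpha|,|\beta|\}$. If $|a_j\alpha+b_j\beta|<c$, then $\min\{|a_j|,|b_j|\}\ge c$. By \eqref{bd} there is $d\ge1$ with $d(T_j)\le d$ for all such $j$. Choose $\eta\in(0,c)$ with $\eta|w_0|<1/(64d)$. Lemma \ref{est}(b) covers all $j$ with $|a_j\alpha+b_j\beta|<\eta$.

For the other $j$, and $(u,v)$ in a small neighbourhood, the points $a_ju+b_jv$ lie in a fixed compact subset of $\C\setminus\R$. Lemma \ref{est}(a) applies there once $\rho_j$ is small. If $w_0=i$, this compact set may be taken inside $\{|w|\le3,\ \theta(w)\le2\}$, which is contained in every $\Delta_{\rho_j}$.
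\end{proof}

Thus the left side of \eqref{fe2} may be differentiated term by term at $(i\alpha,i\beta)$. Let $P(a,b)$ be a homogeneous polynomial of degree $s$ divisible by $ab$. The operator $P(\partial_u,\partial_v)$ annihilates $A(u)+B(v)$, and we obtain the absolutely convergent relation
\begin{equation}\label{key}
\sum_{j\in J}P(e_j)\,C_j^{(s)}\big(i(a_j\alpha+b_j\beta)\big)=0,\qquad \alpha,\beta\in[-1,1]\setminus\{0\}.
\end{equation}
Put $\delta_j:=a_1b_j-b_1a_j$ and choose $(\alpha,\beta)=t(-b_1,a_1)$. Then \eqref{key} becomes
\begin{equation}\label{key2}
s!\,\kappa_s(T_1)P(e_1)=-\sum_{j\in J\setminus\{1\}}P(e_j)\,C_j^{(s)}(it\delta_j),\qquad 0<t\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (a) follows from Lemma \ref{bound}.

(d) For every $s>m$ there is an admissible $P$ of degree $s$ which vanishes on the $m-1$ other lines $\R e_j$ and has $P(e_1)\ne0$. Then \eqref{key2} gives $\kappa_s(T_1)=0$.

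(b) Let $(\alpha,\beta)=e_1/|e_1|^2$, so that $a_1\alpha+b_1\beta=1$. Let $D$ be an open disc with $i\in D$ and $\overline D\subset\C^+$. By Lemma \ref{hol} and compactness, there is $N$ such that
\[
\Psi(u,v):=\sum_{j>N}C_j(a_ju+b_jv)
\]
is holomorphic near $\{(\alpha w,\beta w):w\in\overline D\}$. Take
\[
P(a,b)=ab\prod_{j\in J,\ 2\le j\le N}(b_ja-a_jb),
\]
and let $s$ be its degree. Since $\lambda_1$ is simple, $P(e_1)\ne0$. By \eqref{key},
\[
P(e_1)\,C_1^{(s)}(w)=-\big(P(\partial_u,\partial_v)\Psi\big)(\alpha w,\beta w),\qquad w\in D\cap i(0,1].
\]
The right side is holomorphic in $D$. Integrating $s$ times, we continue $C_1$ to $D$. An increasing sequence of such discs exhausts $\C^+$. So $C_1$, and with it $\phi_{T_1}$, continues to $\C^+$ and by reflection to the lower half-plane.

(c) Since $\lambda_1$ is simple and isolated, there is $\delta\in(0,1]$ such that $\delta\le|\delta_j|\le2$ for $j\in J\setminus\{1\}$. Define
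\[
q_n:=\inf_Q\ \sup_{j\in J\setminus\{1\}}|Q(e_j)|,\qquad
\eta_s:=\big(q_{s-[s/2]-1}\big)^{1/s},
\]
where $Q$ runs over the homogeneous polynomials of degree $n$ with $Q(e_1)=1$. These numbers depend on the coefficients only. Taking $Q=\pm a^n$ or $\pm b^n$ shows that $\eta_s\le1$.

Terms with $\rho_j=0$ vanish in \eqref{key2}. If only finitely many terms remain, then $T_1$ has finitely many nonzero cumulants, as in (d). Otherwise renumber the remaining terms as $2,3,\dots$ so that $\rho_2\ge\rho_3\ge\cdots$. Let $s\ge4$ and $N=[s/2]$, and put
\[
t_N:=\min\Big\{N,\frac1{40\sqrt{\rho_{N+1}}}\Big\}\ge1,\qquad
P(a,b):=ab\,Q(a,b)\prod_{j=2}^N(b_ja-a_jb),
\]
with $Q$ as above of degree $s-N-1$. Only the terms $j>N$ survive in \eqref{key2}.

Let $j>N$ and $0<t\le t_N$. On the disc $|w-it\delta_j|\le\delta t/2$ we have $\theta(w)\le2$ and $1+|w|^2\le10t_N^2$. This disc therefore lies in $\Delta_{\rho_j}$, and on it $|C_j|\le180\rho_jt_N^2$. It follows that the right side of \eqref{key2} is analytic in $t$ on $(0,t_N]$. So \eqref{key2} holds at $t=t_N$ as well. Cauchy's estimates now give
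\[
|\kappa_s(T_1)|\le t_N^2\Big(\frac2{\delta t_N}\Big)^s\,
\frac{(2/\delta)^{N-1}}{|a_1b_1|}\ \sup_{j>N}|Q(e_j)| .
\]
Since $t_N\le N$, there is a constant $K$ such that
\begin{equation}\label{decay}
|\kappa_s(T_1)|^{1/s}\le K\eta_s/t_{[s/2]},\qquad s\ge4 .
\end{equation}
The sequence $t_N^{-2}=\max\{N^{-2},1600\rho_{N+1}\}$ is nonincreasing and summable. Hence $\mu_{T_1}\in\mathcal E$.
\end{proof}

A nonincreasing summable sequence is $O(1/N)$. So in case (c) we also have
\begin{equation}\label{decay2}
|\kappa_s(\mu)|^{1/s}=O\big(\eta_s\,s^{-1/2}\big)\qquad\text{for every }\mu\in\mathcal S_1 .
\end{equation}

\section{Construction of free forms with a prescribed summand}

The first two lemmas are variants of results in \cite{BV95} and \cite[Theorem 2.2]{CG}.

\begin{lemma}\label{real}
Let $D$ be an open disc or the interior of an ellipse, centered at $0$ and symmetric about $\R$. Let $\phi$ be holomorphic near $(\C\cup\{\infty\})\setminus D$, with $\phi(\bar z)=\overline{\phi(z)}$. If $\Im(z+\phi(z))\le0$ on $\partial D\cap\C^+$, then $\phi=\phi_\nu$ for some $\nu\in\mathcal K$.
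\end{lemma}

\begin{proof}
Put $f(z)=z+\phi(z)$ and $\Omega=\C^+\setminus\overline D$. We have $\Im f\le0$ on $\partial\Omega$ and $f(\infty)=\infty$. So $f$ is a proper map from $\{z\in\Omega:\Im f(z)>0\}$ to $\C^+$, and it takes all values in $\C^+$ equally often. Large values are taken once, because $\phi$ is bounded and $f$ is univalent and real near $\infty$.

The inverse $F$ maps $\C^+$ into $\C^+$ and satisfies $F(z)/z\to1$ at $\infty$. Hence $F=F_\nu$ for a probability measure $\nu$. Since $F$ is meromorphic and real near $\infty$, the support of $\nu$ is compact.
\end{proof}

\begin{lemma}\label{semi}
If $x_s\in\R$ and $|x_s|\le r^s$ for $s\ge3$, then $0,7r^2,x_3,x_4,\dots$ is the sequence of free cumulants of a measure in $\mathcal K$.
\end{lemma}

\begin{proof}
For $r=0$ take the point mass at $0$. Otherwise put $\phi(z)=7r^2/z+\sum_{s\ge3}x_sz^{1-s}$. For $z\in\C^+$ we have $|\Im z^{1-s}|\le(s-1)|z|^{-s}\Im z$. So on the upper half of the circle $|z|=2r$,
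\[
\Im(z+\phi(z))\le\Big(1-\frac74+\sum_{s\ge3}(s-1)2^{-s}\Big)\Im z=0 .
\]
Now apply Lemma \ref{real}.
\end{proof}

The next lemma explains the role of the class $\mathcal H$.

\begin{lemma}\label{runge}
Let $\mu\in\mathcal H$ be centered, with $\phi_\mu$ holomorphic outside $[-2,2]$. There are centered measures $\sigma_l\in\mathcal K$, $l\ge1$, each with finitely many nonzero cumulants, such that $|\kappa_s(\sigma_l)|\le2^{-l}3^s$ and only finitely many of the numbers
\[
p_s:=\kappa_s(\mu)+\sum_{l\ge1}\kappa_s(\sigma_l)
\]
are nonzero.
\end{lemma}

\begin{proof}
Let $G$ be the Cauchy transform of the standard semicircular law, so that $G(\zeta+1/\zeta)=1/\zeta$ for $|\zeta|>1$. On the ellipse
\[
\gamma_l:=\{\zeta+1/\zeta:\ |\zeta|^2=1+2^{-l-1}\},\qquad l\ge0,
\]
we have $\Im G(z)=-2^{l+1}\Im z$.

As a function of $w=1/z$, the function $f_l:=\phi_\mu+2^{1-l}G$ is holomorphic in the plane cut along the real rays $|w|\ge\frac12$, and it vanishes at $w=0$. By Runge's theorem it is a locally uniform limit of polynomials in $w$. We may take them with real coefficients and without constant term. The derivatives converge as well, so for $l\ge1$ we can choose such a polynomial $Q_l$ in $1/z$ for which $h_l:=Q_l-f_l$ satisfies
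\[
|\Im h_l(z)|\le\tfrac12|\Im z|\ \text{ on }\gamma_{l-1}\cup\gamma_l,\qquad
|h_l(z)|\le2^{-l}\ \text{ on }|z|=3 .
\]
Then $Q_l-Q_{l+1}=2^{-l}G+h_l-h_{l+1}$, and on $\gamma_l\cap\C^+$
\[
\Im\big(z+Q_l(z)-Q_{l+1}(z)\big)\le\big(1-2+\tfrac12+\tfrac12\big)\Im z=0 .
\]
By Lemma \ref{real}, $Q_l-Q_{l+1}=\phi_{\sigma_l}$ for some $\sigma_l\in\mathcal K$. On $|z|=3$ this function is bounded by $3\cdot2^{-l}$, which gives the bound on the cumulants. Finally, $Q_l\to\phi_\mu$ uniformly on $|z|=3$. Hence $\phi_\mu+\sum_l\phi_{\sigma_l}=Q_1$ there, and the $p_s$ are the coefficients of $Q_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $k=1$.

\emph{Sufficiency.} In view of Theorem \ref{T2}, we must show that each measure $\mu$ of the stated class occurs. By affine invariance it is enough to realize a centered $\mu$ as the distribution of $a_1T_1$. For this we shall find centered measures $\nu_j\in\mathcal K$, $j\in J$, with $\nu_1=\mu$, such that for some $R$
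\begin{align}
\sum_{j\in J}(1+|\lambda_j|)^s|\kappa_s(\nu_j)|&\le R^s,\qquad s\ge2,\label{c1}\\
\sum_{j\in J}\lambda_j^t\kappa_s(\nu_j)&=0,\qquad s\ge3,\quad 1\le t\le s-1.\label{c2}
\end{align}

Let us check that this suffices. The ratios $\lambda_j$, $j\ne1$, take both signs. So we can make \eqref{c2} hold for $s=2$ too, by taking the free convolution of one $\nu_j$, $j\ne1$, with a centered semicircular law and increasing $R$. Take free $X_j$ with distributions $\nu_j$. Put $T_j=X_j/a_j$ for $j\in J$, and $T_j=0$ otherwise. By \eqref{c1} the series \eqref{forms} converge in $L^2$. The moment-cumulant formula gives $\|X_j\|\le4R$, whence \eqref{bd}. Expansion in powers of $u,v$ gives \eqref{fe}. So $L_1,L_2$ are free by Theorem \ref{T1}.

Apart from $\mu$ and the measures $\sigma_l$ in case (b), all our measures will come from Lemma \ref{semi}. We specify their cumulants $x_{j,s}$, $s\ge3$, together with numbers $r_j$ such that $|x_{j,s}|\le r_j^s$. Numbers that are not specified are zero. Since $|\kappa_s(\nu_j)|\le(3r_j)^s$, these measures satisfy a bound of the form \eqref{c1} provided that
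\begin{equation}\label{c3}
\sum_j(1+|\lambda_j|)^2r_j^2<\infty .
\end{equation}

Call a finite set $I\subset J\setminus\{1\}$ a \emph{block} if its ratios are distinct. For $j\in I$ let $\ell_j$ be the polynomial of degree $|I|$ which equals $1$ at $\lambda_j$ and vanishes at $0$ and at the other ratios of $I$. Lagrange's formula gives
\begin{equation}\label{lag}
\sum_{j\in I}\ell_j(\lambda)\lambda_j^t=\lambda^t,\qquad1\le t\le|I| .
\end{equation}

(a) Choose $j\ne1$ with $\lambda_j=\lambda_1$ and put $x_{j,s}=-\kappa_s(\mu)$. A suitable $r_j$ exists because $\mu$ has compact support.

(d) Take a block $I$ representing the $m-1$ other ratios, and put $x_{j,s}=-\kappa_s(\mu)\ell_j(\lambda_1)$ for $j\in I$. Since $\kappa_s(\mu)=0$ for $s>m$, \eqref{c2} follows from \eqref{lag}.

(b) After a dilation, Lemma \ref{runge} applies to $\mu$. Choose integers $d_l\ge3$ such that $p_s=0$ for $s>d_0$ and $\kappa_s(\sigma_l)=0$ for $s>d_l$. Choose infinitely many indices whose ratios are distinct, satisfy $0<|\lambda_j-\lambda_1|<1$, and tend to $\lambda_1$. Split them into two infinite sets. Divide the first set into blocks $I_0,I_1,\dots$ with $|I_l|=d_l$.

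From the second set we shall select distinct indices $j_1,j_2,\dots$. Put $\nu_{j_l}=\sigma_l$ and
\[
x_{j,s}=
\begin{cases}
-p_s\,\ell_j(\lambda_1),&j\in I_0,\\
-\kappa_s(\sigma_l)\big(\ell_j(\lambda_{j_l})-\ell_j(\lambda_1)\big),&j\in I_l,\ l\ge1 .
\end{cases}
\]
For fixed $l\ge1$ the second line contains finitely many nonzero numbers, and they tend to $0$ as $\lambda_{j_l}\to\lambda_1$. So we can select $j_l$ in such a way that $r_j=2^{-l}/d_l$ is admissible for all $j\in I_l$. Then \eqref{c3} holds, and \eqref{c1} follows from the bound in Lemma \ref{runge}.

By \eqref{lag}, the contribution of the blocks to the sum in \eqref{c2} is
\[
-p_s\lambda_1^t-\sum_{l\ge1}\kappa_s(\sigma_l)\big(\lambda_{j_l}^t-\lambda_1^t\big)
=-\kappa_s(\mu)\lambda_1^t-\sum_{l\ge1}\kappa_s(\sigma_l)\lambda_{j_l}^t .
\]
This cancels the remaining terms.

(c) Suppose that $\Lambda'$ has positive capacity. Choose a compact set $M\subset\Lambda'\setminus\{0\}$ of positive capacity. Take $n$ Fekete points of $M$, that is, points maximizing the product of their mutual distances. By maximality, their Lagrange polynomials are bounded by $1$ on $M$. By Bernstein's lemma \cite[Theorem 5.5.7]{Ran}, their values at $\lambda_1$ have modulus at most $e^{(n-1)\gamma}$. Here $\gamma<\infty$ is the value at $\lambda_1$ of the Green function of the complement of $M$ with pole at $\infty$. Adding the node $0$ multiplies these values by bounded factors.

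Every point of $M$ is a limit of distinct ratios. Approximating the Fekete points by ratios, we find $K\ge1$ and disjoint blocks $I_l$, $l\ge2$, with uniformly bounded ratios, such that
\[
|I_l|=2^l,\qquad|\ell_j(\lambda_1)|\le K^{2^l}\quad(j\in I_l).
\]
Let $\mu\in\mathcal E$ and $\varepsilon_s=\sup_{n\ge s}|\kappa_n(\mu)|^{1/n}$. For $j\in I_l$ put
\[
x_{j,s}=-\kappa_s(\mu)\ell_j(\lambda_1)\quad(2^{l-1}<s\le2^l),\qquad r_j=K^2\varepsilon_{2^{l-1}} .
\]
Then $|x_{j,s}|\le r_j^s$, and \eqref{c2} follows from \eqref{lag}. The sequence $\varepsilon_s^2$ is nonincreasing and summable, so $\sum_l2^l\varepsilon_{2^{l-1}}^2<\infty$. This gives \eqref{c3}.

\emph{Necessity of positive capacity in} (c). Let $\Lambda'$ have capacity zero. The numbers
\[
\xi_j:=\frac{a_1a_j+b_1b_j}{a_1b_j-b_1a_j}=\frac{1+\lambda_1\lambda_j}{\lambda_j-\lambda_1},\qquad j\in J\setminus\{1\},
\]
are bounded. Their closure is the union of a countable set and a M\"obius image of $\Lambda'$, so it has capacity zero. The capacity of a compact set equals its Chebyshev constant \cite[Section 5.5]{Ran}. Hence there are monic polynomials $\pi_n$ of degree $n$ with $\sup_j|\pi_n(\xi_j)|^{1/n}\to0$.

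In the notation of Section 6, the homogeneous polynomial
\[
Q(a,b)=|e_1|^{-2n}(a_1b-b_1a)^n\,\pi_n\Big(\frac{a_1a+b_1b}{a_1b-b_1a}\Big)
\]
satisfies $Q(e_1)=1$ and $|Q(e_j)|\le2^n|\pi_n(\xi_j)|$. Therefore $\eta_s\to0$.

Choose $4\le s_1<s_2<\cdots$ with $\eta_{s_l}\le4^{-l}$. By Lemma \ref{semi} there is $\mu\in\mathcal K$ whose only nonzero cumulants are
\[
\kappa_2=7,\qquad\kappa_{s_l}=\big(2^{-l}s_l^{-1/2}\big)^{s_l},\quad l\ge1 .
\]
It belongs to $\mathcal E$, since $\sum_{s\ge3}\sup_{n\ge s}|\kappa_n|^{2/n}\le\sum_l4^{-l}$. It violates \eqref{decay2}, so $\mu\notin\mathcal S_1$. This completes the proof.
\end{proof}

\end{document}
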